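\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\go}{{G\setminus\{o\}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{remark*}{Remark}

\title[A short proof of power-law decay in the 2D VRJP]
{A short proof of the power-law decay of weights in the two-dimensional VRJP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After a time change, the vertex-reinforced jump process (VRJP) is a random walk
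in a random environment whose law is given by the magic formula. Kozma and
Peled, and independently Sabot, showed that in two dimensions this environment
decays at least like a power of the distance. We obtain the theorem of Kozma and
Peled, with explicit constants, by integrating a single pointwise inequality.
The inequality comes from shifting the field up and down while dividing each
edge weight by the hyperbolic cosine of the gradient of the shift, which makes
the cost of the shift independent of the field.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of \emph{Mermin--Wagner type} for
the \emph{vertex-reinforced jump process} (VRJP). We first recall the process
and what is known about it in two dimensions.

\subsection{The vertex-reinforced jump process}
The VRJP, first studied by Davis and Volkov \cite{DV02}, is a continuous-time
walk attracted to the vertices where it has already spent time. Sabot and
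Tarr\`es \cite{ST15} showed that a time change turns it into a random walk in a
random environment $e^u$, and found the law of $u$, the ``magic formula''. The
same law is a marginal of the supersymmetric hyperbolic sigma model studied by
Disertori, Spencer and Zirnbauer \cite{DSZ10}.

For small initial weights the environment on $\Z^2$ decays exponentially
\cite{DS10,ST15,ACK14}. For arbitrary initial weights, a power-law upper bound
was proved by Kozma and Peled \cite{KP21} and by Sabot \cite{S21}, following a
similar result of Merkl and Rolles \cite{MR09} on the edge-reinforced walk. By
work of Sabot and Zeng \cite{SZ19} the bound implies recurrence. A weaker form
of recurrence had been shown in \cite{BHS19}, and Poudevigne \cite{P24} found
another route to recurrence by coupling the environments for different weights.

Our aim is to simplify the proof of the power-law bound. The closest earlier
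argument is Sabot's, and \S\ref{subsec:overview} explains what is borrowed and
what is new.

\subsection{Exact definitions and statements}
Throughout, $G$ is a finite connected graph, $o$ is a vertex of $G$ and
$W:E(G)\to(0,\infty)$. We orient the edges arbitrarily and put
$\nabla_b u:=u_z-u_y$ for an edge $b$ from $y$ to $z$.

\begin{definition*}
For $u\in\R^G$, take the Laplacian matrix of $G$ with conductances
$W_{yz}e^{u_y+u_z}$, delete the row and the column of any one vertex, and let
$D(W,u)$ be the determinant of what remains. Set
\begin{equation}\label{eq:rho}
\rho_W(u):=\frac{\sqrt{D(W,u)}}{(2\pi)^{(|G|-1)/2}}
\exp\Big(-\sum_{y\in G}u_y-\sum_{b\in E(G)}W_b(\cosh\nabla_b u-1)\Big).
\end{equation}
\end{definition*}

\begin{convention}
We identify $\R^\go$ with $\{u\in\R^G\colon u_o=0\}$, and $du$ is Lebesgue
measure on $\R^\go$.
\end{convention}

\begin{theorem}[The magic formula]\label{thm:magic}
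For all $G$, $o$ and $W$ as above, $\rho_W$ is a probability density on
$\R^\go$.
\end{theorem}

See \cite[Theorem 2]{ST15}, or \cite{DSZ10,STZ17} for other proofs. We write
$\P$ and $\E$ for probability and expectation when $u$ has this density. The
link with the VRJP, which we shall not need, is that the walk started at $o$
with jump rates $\frac12W_{yz}e^{u_z-u_y}$, averaged over $u$, is the
time-changed VRJP with initial weights $W$.

Let $d(\cdot,\cdot)$ be the graph distance and $B(y,L)$ the subgraph induced on
the vertices within distance $L$ of $y$. Here is the result.

\begin{theorem}\label{thm:main}
Let $a>0$ and $L\in\N$, and put
\[
c(a):=\frac{1}{48(2a+1)}.
\]
Suppose that $B(o,L)$ is isomorphic to the ball $B((0,0),L)$ of $\Z^2$ and that
$W\equiv a$ on its edges. Then every $x\ne o$ in $B(o,2L)$ satisfies
\begin{equation}\label{eq:prob}
\P\big(u_x\ge -c(a)\log d(o,x)\big)\le d(o,x)^{-c(a)}
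\end{equation}
and
\begin{equation}\label{eq:moment}
\E\big(e^{u_x/2}\big)\le d(o,x)^{-c(a)}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{KP21}, with the prefactor $C$ there equal to $1$. That
theorem also asserts that, for $a>a_0$, the exponent is at least $1/a$ times a
positive constant depending only on $a_0$. This holds here because $a\,c(a)$ is
increasing. As noted in \cite{KP21}, the bound \eqref{eq:moment} for boxes with
wired boundary is the input which \cite[Remark 7]{SZ19} requires for recurrence
on $\Z^2$.

\subsection{Overview of the proof}\label{subsec:overview}
As usual in Mermin--Wagner arguments, we compare the field $u$ with $u+\tau$ and
$u-\tau$, where $\tau$ varies slowly, vanishes at $o$ and is large at $x$. If
the comparison is cheap, then $u_x$ must typically be very negative, for
otherwise the upward shift would violate the Ward identity $\E e^{u_x}=1$.

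The obstacle is the price of the comparison. Averaged over the two shifts, the
energy of an edge $b$ rises by
\[
W_b\,(\cosh\nabla_b\tau-1)\cosh\nabla_b u,
\]
which is unbounded in $u$. Both earlier proofs spend most of their effort on
this term. Kozma and Peled use the process itself to dominate the edges of large
gradient by percolation, and then let the shift depend on $u$ so that it avoids
those edges, by the addition algorithm of \cite{R07,MP15}. Sabot keeps the shift
deterministic, in the spirit of \cite{MS77,MR09}. He bounds a moment of its
Radon--Nikodym derivative by a second change of measure and a Taylor expansion,
valid when $\nabla\tau$ is small, and absorbs the remainder by lowering the
weights. He then takes a harmonic shift and checks the smallness condition using
properties of electrical currents.

Our observation is that the unbounded term need never appear. The two shifts
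\emph{multiply} $\cosh\nabla_bu$, on average, by exactly $\cosh\nabla_b\tau$. So
we give the shifted fields the weights
\[
W_b':=W_b/\cosh\nabla_b\tau
\]
from the outset, and the dependence on $u$ cancels identically. Since
$\rho_{W'}$ is a probability density too, the Cauchy--Schwarz inequality then
finishes the argument. There are no large gradients to control, no
Radon--Nikodym derivatives or Taylor remainders to estimate, and no condition on
$\tau$ to verify.

This exact cancellation is the only new ingredient. Lemma~\ref{lem:main} below
is a sharper, unconditional form of the case $s=\frac12$ of
\cite[Lemma 1]{S21}. From that paper we take the ideas of bounding a fractional
moment directly by the Ward identity and of applying Theorem~\ref{thm:magic} to
lowered weights. The use of two opposite shifts goes back to Pfister
\cite{Pf81}, and they are combined through the Cauchy--Schwarz inequality in
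\cite{MP15,KP21}. Our sum over spanning trees is a form of the log-convexity of
$D$, recorded in \cite[Remark 2.3]{DSZ10} and used in both earlier proofs.

\section{Inputs on the weight distribution}

We quote only two results: Theorem~\ref{thm:magic} and the matrix-tree theorem.
Each supplies one input.

The first is the well-known \emph{Ward identity}. We recall its proof, as in
\cite[Corollary 1]{S21}.

\begin{lemma}\label{lem:Ward}
For every $W$ and every $x\in G$ we have $\int e^{u_x}\rho_W(u)\,du=1$.
\end{lemma}

\begin{proof}
Subtracting a constant $t$ from all coordinates of $u$ multiplies the
exponential in \eqref{eq:rho} by $e^{|G|t}$ and multiplies $\sqrt{D(W,u)}$ by
$e^{-(|G|-1)t}$. Hence $e^{u_x}\rho_W(u)=\rho_W(v)$, where $v_y:=u_y-u_x$. The
linear map $u\mapsto v$ from $\R^\go$ to $\R^{G\setminus\{x\}}$ preserves
Lebesgue measure, since both it and its inverse $u_y=v_y-v_o$ have integer
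matrices. Now apply Theorem~\ref{thm:magic} with $x$ in place of $o$.
\end{proof}

The second input is an expansion over the spanning trees $T$ of $G$, viewed as
sets of edges. The matrix-tree theorem states that
$D(W,u)=\sum_T\prod_{\{y,z\}\in T}W_{yz}e^{u_y+u_z}$. Substituting this in
\eqref{eq:rho} gives
\begin{equation}\label{eq:trees}
\rho_W(u)^2=\sum_T f_T(W,u)^2,
\end{equation}
where
\begin{align*}
f_T(W,u)&:=\exp\Big(\ell_T(u)-\sum_{b\in E(G)}W_b(\cosh\nabla_bu-1)\Big)
  \prod_{b\in T}\sqrt{W_b},\\
\ell_T(u)&:=\sum_{\{y,z\}\in T}\frac{u_y+u_z}{2}-\sum_{y\in G}u_y
  -\frac{|G|-1}{2}\log(2\pi).
\end{align*}
All that matters about $\ell_T$ is that it is affine in $u$ and does not involve
$W$.

\section{Proof of the main result}

The main lemma holds on every finite connected graph, for all positive weights.

\begin{lemma}\label{lem:main}
For every $\tau\in\R^\go$ and $x\in G$,
\[
\big(\E e^{u_x/2}\big)^2\le e^{\EC(\tau)-\tau_x},
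\qquad\text{where}\quad
\EC(\tau):=\sum_{b\in E(G)}\big(W_b+\tfrac12\big)(\nabla_b\tau)^2.
\]
\end{lemma}

\begin{proof}
Put $\kappa_b:=\cosh\nabla_b\tau$ and $W'_b:=W_b/\kappa_b$. By the addition
formula for $\cosh$,
\[
W'_b\cosh\nabla_b(u+\tau)+W'_b\cosh\nabla_b(u-\tau)=2W_b\cosh\nabla_bu.
\]
Also $\ell_T(u+\tau)+\ell_T(u-\tau)=2\ell_T(u)$. Hence, for every $u$ and every
spanning tree $T$,
\[
\frac{f_T(W,u)^2}{f_T(W',u+\tau)\,f_T(W',u-\tau)}
=\exp\Big(2\sum_{b\in E(G)}W_b(1-\kappa_b^{-1})+\sum_{b\in T}\log\kappa_b\Big).
\]
The right-hand side is at most $e^{\EC(\tau)}$, because
$0\le1-\kappa_b^{-1}\le\log\kappa_b\le\frac12(\nabla_b\tau)^2$. Clear the
denominator and sum over $T$. By \eqref{eq:trees} and the Cauchy--Schwarz
inequality we get the pointwise bound
\[
\rho_W(u)^2\le e^{\EC(\tau)}\rho_{W'}(u+\tau)\,\rho_{W'}(u-\tau).
\]
Multiply it by $e^{u_x}$, take square roots and integrate. By Cauchy--Schwarz
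again,
\[
\big(\E e^{u_x/2}\big)^2
\le e^{\EC(\tau)}\int e^{u_x}\rho_{W'}(u+\tau)\,du\,\int\rho_{W'}(u-\tau)\,du.
\]
After translating the variable, Lemma~\ref{lem:Ward} and
Theorem~\ref{thm:magic} for the weights $W'$ show that the first integral equals
$e^{-\tau_x}$ and the second equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r:=d(o,x)$ and $m:=\lceil r/2\rceil$, so that $m\le\min\{r,L\}$. For
$1\le k\le m$ let $E_k$ be the set of edges whose endpoints are at distances
$k-1$ and $k$ from $o$. These edges lie in $B(o,L)$ and so have weight $a$. The
isomorphism sends $o$ to $(0,0)$, the only vertex of $B((0,0),L)$ within
distance $L$ of all the others, so counting in $\Z^2$ gives $|E_k|=8k-4$. Define
\[
t_k:=\frac{1}{(2a+1)(8k-4)},\qquad
\tau_y:=\sum_{k=1}^{\min\{d(o,y),\,m\}}t_k.
\]
Then $|\nabla_b\tau|=t_k$ for $b\in E_k$, and $\nabla_b\tau=0$ on all remaining
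edges. Therefore
\[
\EC(\tau)=\sum_{k=1}^m\big(a+\tfrac12\big)(8k-4)\,t_k^2
=\frac12\sum_{k=1}^mt_k=\frac{\tau_x}{2},
\]
while comparison with $\int_{1/2}^{m+1/2}ds/s$ gives
\[
\tau_x=6c(a)\sum_{k=1}^m\frac{1}{k-\frac12}\ge6c(a)\log(2m+1)\ge6c(a)\log r.
\]
Lemma~\ref{lem:main} now yields
\[
\E e^{u_x/2}\le e^{-\tau_x/4}\le r^{-3c(a)/2},
\]
which implies \eqref{eq:moment}. By Markov's inequality,
\[
\P\big(u_x\ge-c(a)\log r\big)\le r^{c(a)/2}\,\E e^{u_x/2}\le r^{-c(a)},
\]
which is \eqref{eq:prob}.
\end{proof}

\begin{remark*}
The shorter argument also gives a sharp constant on general graphs. Let $R$ be
the effective resistance between $o$ and $x\ne o$ for the conductances
$W_b+\frac12$, so that $1/R=\min\{\EC(\tau)\colon\tau_o=0,\ \tau_x=1\}$.
Applying Lemma~\ref{lem:main} to $R/2$ times the minimiser gives
\[
\E e^{u_x/2}\le e^{-R/8}.
\]
The right-hand side is what one would get if $u_x$ were Gaussian with variance
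$R$ and satisfied $\E e^{u_x}=1$. The constant $\frac18$ cannot be increased:
when $G$ is a single edge of weight $w\to\infty$, we have $R=1/(w+\frac12)$ and,
by Laplace's method,
\[
\E e^{u_x/2}=\sqrt{\frac{w}{2\pi}}\int_\R e^{-w(\cosh s-1)}\,ds
=1-\frac{1}{8w}+O(w^{-2}).
\]
\end{remark*}

\end{document}
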